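# Ergodicity of stable-driven SDEs: no regularity, the optimal dissipativity constant, and exact rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhang proved exponential ergodicity for $dX=b(X)dt+\sigma(X_-)dL$, with $L$ isotropic $\alpha$-stable, when $b,\sigma$ are locally Hölder of order $\gamma>(1-\alpha)^+$ and satisfy a dissipativity inequality with an explicit constant. We remove the regularity assumption: the conclusions hold for every strong Markov solution with Borel coefficients, even when the Feller property fails. We determine the optimal constant in the dissipativity inequality in every dimension. For weakly confining drifts we obtain the optimal polynomial rate. When the radial drift has power asymptotics and dominates the noise at infinity, we find the exact asymptotics of the total variation distance, including the leading constant.

## 1. Setting and known results

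Let $d\ge1$ and $\alpha\in(0,2)$. Let $L$ be the Lévy process with $\mathbb Ee^{i\langle\xi,L_t\rangle}=e^{-t|\xi|^\alpha}$ and Lévy measure $\nu(dz)=c_{d,\alpha}|z|^{-d-\alpha}dz$. Consider
$$dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dL_t. \tag{1}$$
The generator is $\mathcal Lf(x)=\langle b(x),\nabla f(x)\rangle+\mathcal J_{\sigma(x)}f(x)$, where
$$\mathcal J_Af(x)=\tfrac12\int\big[f(x+Az)+f(x-Az)-2f(x)\big]\,\nu(dz).$$

Write $\|A\|$ for the operator norm, $r_-=\max\{-r,0\}$, and $V_p=1+|x|^p$. Put $\|\eta\|_V=\sup_{|f|\le V}|\eta(f)|$ and $d_{TV}(\eta,\eta')=\sup_E|\eta(E)-\eta'(E)|$. We use two hypotheses.

**(A)** $b,\sigma$ are Borel, $\sigma(x)$ is invertible for every $x$, and $b,\sigma,\sigma^{-1}$ are locally bounded.

**(D$_{q,r}$)** For some $c_0>0$ and all sufficiently large $|x|$,
$$\langle x,b(x)\rangle+q\,\|\sigma(x)\|^\alpha|x|^{2-\alpha}\le-c_0|x|^{2+r}.$$

A *Markov solution* is a conservative, time-homogeneous, càdlàg strong Markov process $(X,\mathbb P_x)_{x\in\mathbb R^d}$, with Borel transition function $P_t$, that solves (1) weakly. By this we mean that $f(X_t)-\int_0^t\mathcal Lf(X_s)ds$ is a local martingale under each $\mathbb P_x$, for all $f\in C_c^\infty$. Uniqueness is not assumed.

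**The theorem of Zhang and Zhang** [19, Theorem 1.2]. Let $r>-\alpha$ and $p\in(r_-,\alpha)$. Assume (A), and that $b,\sigma$ are locally $\gamma$-Hölder with $\gamma>(1-\alpha)^+$. Assume (D$_{q,r}$), strengthened by terms involving the local Hölder constants, with $q$ equal in our normalisation to
$$q_{ZZ}(p)=\frac{2^{2+2\alpha}\,\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac d2)\Gamma(1-\frac\alpha2)}\Big(\frac\alpha{2-\alpha}+\frac\alpha{p(\alpha-p)}\Big).$$
Then there is a unique invariant probability measure. Convergence is exponential in $\|\cdot\|_{V_p}$ if $r\ge0$, and uniformly exponential in total variation if $r>0$. No rate is given for $r<0$.

**Other work.**

* *Regularity.* Coupling methods treat more general noises, but need a continuity condition on the coefficients. For additive noise, Luo and Wang [14] reach the Hölder endpoint $1-\alpha$ for drifts that contract at large distances. Liang, Majka and Wang [11] allow a Lyapunov condition, with one-sided continuity and strong uniqueness. Liang and Wang [12] treat multiplicative noise. The Lyapunov criteria of [8, 17] assume irreducibility or a local Dobrushin condition.
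* *Polynomial rates.* For additive noise and $r<0$, Lafleche [10] and Porretta [15] prove polynomial upper bounds under gradient or one-sided conditions on $b$. Brešar and Mijatović [1] give a general method for lower bounds, with an iterated-logarithm loss. Brešar, Mijatović and Roberts [2] identify polynomial exponents for Euler schemes. These results do not give the leading constant.
* *Tails.* Samorodnitsky and Grigoriu [16] found stationary tail asymptotics for one-dimensional equations with additive noise and superlinear drift.

## 2. Results

For $p\in(-1,\alpha)$ define, with the convention $1/\Gamma(0)=0$,
$$q_*(p)=2^{\alpha-1}\frac{\Gamma(\frac{\alpha-p}2)}{\Gamma(1-\frac p2)}\,\frac{\Gamma(\frac{m+\alpha}2)}{\Gamma(\frac m2)},\qquad m=\begin{cases}d-\alpha+p&\text{if }d=1\text{ or }\alpha-p\le1,\\ d-1&\text{otherwise.}\end{cases}$$
This function is continuous. On $(0,\alpha)$ it is strictly increasing and strictly smaller than $q_{ZZ}$ (Lemma 6).

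**Theorem 1 (ergodicity without regularity).** Let $r>-\alpha$ and $p\in(r_-,\alpha)$. Assume (A) and (D$_{q,r}$) with $q=q_*(p)$. Then every Markov solution has a unique invariant probability measure $\mu$, and $\int|x|^{p+r}d\mu<\infty$. There are $C,\lambda>0$ such that, for all $x$:

1. If $r\ge0$, then $\|P_t(x,\cdot)-\mu\|_{V_p}\le Ce^{-\lambda t}V_p(x)$ for $t\ge0$.
2. If $r>0$, then $\|P_t(x,\cdot)-\mu\|_{V_p}\le Ce^{-\lambda t}$ for $t\ge1$.
3. If $r<0$, then $d_{TV}(P_t(x,\cdot),\mu)\le CV_p(x)\,t^{-p/|r|}+Ct^{1-p/|r|}$ for $t>0$.

A Markov solution exists if $b,\sigma$ are continuous. More generally, one exists if $(b,\sigma)=(wb_0,w^{1/\alpha}\sigma_0)$, where $b_0,\sigma_0$ are continuous and $w>0$ is Borel with $w,1/w$ locally bounded.

**Theorem 2 (optimality).** Let $r>-\alpha$.

(a) Let $p\in[r_-,\alpha)$ and $q<q_*(p)$. There are smooth $b,\sigma$ satisfying (A) and (D$_{q,r}$) for which (1) has no stationary solution with $\mathbb E|X_0|^{p+r}<\infty$. If $p=r_-$, they can be chosen so that there is no stationary solution at all.

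(b) Let $r<0$, $p\in(|r|,\alpha)$ and $\theta>p/|r|-1$. There are smooth $b,\sigma$ satisfying the hypotheses of Theorem 1 with $\limsup_{t\to\infty}t^\theta d_{TV}(P_t(0,\cdot),\mu)=\infty$.

Thus (D$_{q,r}$) forces ergodicity when $q>q_*(r_-)$, and does not when $q<q_*(r_-)$. For example, if $d=2$, $\alpha=1$ and $r\ge0$, the threshold is $1$, whereas $q_{ZZ}(p)\ge40$ for every $p$.

**Theorem 3 (exact asymptotics).** Assume (A). Suppose that for some $r>-\alpha$, $\kappa>0$ and $s\in[0,\alpha+r)$,
$$\langle x,b(x)\rangle\sim-\kappa|x|^{2+r}\quad(|x|\to\infty),\qquad\|\sigma(x)\|^\alpha\le C(1+|x|)^s.$$
For any Markov solution, with invariant measure $\mu$, the number
$$\Lambda=\int\nu\{z:|\sigma(x)z|>1\}\,\mu(dx)$$
is finite and positive, and
$$\mu(|x|>R)\sim\frac{\Lambda}{\kappa(\alpha+r)}\,R^{-\alpha-r}\qquad(R\to\infty). \tag{2}$$
If $r<0$, then for every $x$,
$$d_{TV}(P_t(x,\cdot),\mu)\sim\frac{\Lambda}{\kappa(\alpha+r)}\,\big(\kappa|r|t\big)^{1-\alpha/|r|}\qquad(t\to\infty). \tag{3}$$

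For $\sigma=I$ the constant is explicit: $\Lambda=2^\alpha\Gamma(\frac{d+\alpha}2)/\big(\Gamma(\frac d2)\Gamma(1-\frac\alpha2)\big)$. The tangential part of $b$ need only be locally bounded.

Theorem 1 contains the theorem of [19]. Section 9 gives an equation covered by Theorem 1 for which no Markov solution is Feller. To my knowledge, the following are new: ergodicity without any continuity condition for all $\alpha\in(0,2)$, the optimal constant for matrix-valued $\sigma$, the equivalence (3), and (2) in this generality.

We do not claim that a solution exists for arbitrary Borel coefficients, and we do not decide the borderline case $q=q_*(r_-)$.

## 3. Preliminaries

Assume (A), and let $\tau_R=\inf\{t:\sup_{u\le t}|X_u|\ge R\}$. By localisation and [7, Theorem II.2.42], a solution is a semimartingale whose jumps from $x$ to $y$ have compensator $J(x,y)\,dy\,dt$, where
$$J(x,y)=c_{d,\alpha}\,|\det\sigma(x)|^{-1}\,|\sigma(x)^{-1}(y-x)|^{-d-\alpha}.$$

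Let $F\in C^{1,2}$ grow at most like $|x|^p$ with $p<\alpha$. By Itô's formula, $F(t,X_t)-\int_0^t(\partial_u+\mathcal L)F(u,X_u)du$, stopped at $\tau_R$, is a martingale. Letting $R\to\infty$ gives two facts.

**(I1)** If $F\ge0$ and $(\partial_u+\mathcal L)F\le K$ on $[0,t]\times\mathbb R^d$, with $K\geq 0$, then $\mathbb E_xF(t,X_t)\le F(0,x)+Kt$.

**(I2)** Let $\mu$ be the marginal of a stationary solution, and let $F\in C^2$ be bounded. If $\mathcal LF\in L^1(\mu)$ or $\mathcal LF\ge0$, then $\mu(\mathcal LF)=0$.

For convex $\phi\in C^2$ we have $\mathcal L(\phi\circ f)\ge\phi'(f)\,\mathcal Lf$. The reverse inequality holds for concave $\phi$.

We also need two elementary bounds. If $\|f\|_\infty+R^2\|\nabla^2f\|_\infty\le1$ and $f$ is constant outside $B_{MR}$, then
$$|\mathcal J_Af(x)|\le C_M\|A\|^\alpha(R\vee|x|)^{-\alpha}. \tag{4}$$
For $|x|\le2MR$, split the integral at $|z|=R/\|A\|$ and use Taylor's formula on the inner part. For $|x|>2MR$, only $|z|\ge|x|/(2\|A\|)$ contributes.

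If $0\le p<\alpha$ and $|\nabla^jf(x)|\le(1+|x|)^{p-j}$ for $j=0,2$, splitting at $|z|=(1+|x|)/(2\|A\|)$ gives
$$|\mathcal J_Af(x)|\le C\|A\|^\alpha(1+|x|)^{p-\alpha}. \tag{5}$$

## 4. Minorisation from one jump

The following lemma replaces the heat kernel estimates, strong Feller property and irreducibility used in [19]. Its proof is an Ikeda–Watanabe computation [6]. Regeneration at large jumps was used for other jump diffusions by Löcherbach [13].

**Lemma 4.** Assume (A). For every Markov solution and $R>0$ there are $\varepsilon\in(0,1)$ and a probability measure $\eta$ such that $P_1(x,\cdot)\ge\varepsilon\eta$ for all $|x|\le R$.

*Proof.* Let $\tau=\tau_{R+1}$ and $|x|\le R$. Choose a smooth $f$ with values in $[0,1]$, equal to $0$ on $B_R$ and to $1$ outside $B_{R+1}$. Let $C>0$ bound $|\mathcal Lf|$ on $B_{R+1}$, and put $t_0=\min\{1,1/(2C)\}$.

The process $f(X_{t\wedge\tau})+C(t_0-t)$ is a nonnegative supermartingale on $[0,t_0]$. Its supremum is at least $1$ on $\{\tau\le t_0\}$. Hence $\mathbb P_x(\tau\le t_0)\le Ct_0\le\frac12$.

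Let $U$ be a unit ball at distance $1$ from $B_{R+1}$. By (A), $J(z,y)\ge j_0>0$ for $|z|\le R+1$ and $y\in U$. During $[0,\tau]$ the process can enter $U$ only by a jump at time $\tau$. The strong Markov property and the compensation formula give, for Borel $E$,
$$\begin{aligned}P_1(x,E)&\ge\mathbb E_x\big[P_{1-\tau}(X_\tau,E);\ \tau\le t_0,\ X_\tau\in U\big]\\&=\mathbb E_x\int_0^{\tau\wedge t_0}\!\int_UP_{1-u}(y,E)\,J(X_u,y)\,dy\,du\\&\ge\frac{j_0}2\int_0^{t_0}\!\int_UP_{1-u}(y,E)\,dy\,du.\end{aligned}$$
The right side is a nonzero measure in $E$ that does not depend on $x$. ∎

## 5. The extremal constant

For $p\in(-1,\alpha)\setminus\{0\}$ let $h_p(x)=(|x|^p-1)/p$. The value of $\mathcal J_Ih_p$ is classical. We need the maximum over all matrices, and the identity is not always extremal.

**Lemma 5.** For invertible $A$ and $x\ne0$,
$$\mathcal J_Ah_p(x)\le q_*(p)\,\|A\|^\alpha|x|^{p-\alpha}.$$
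If $d=1$ or $\alpha-p\le1$, equality holds for $A=I$. Otherwise equality is approached as $\delta\downarrow0$ by $A=I-(1-\delta)\,e\otimes e$, where $e=x/|x|$.

*Proof.* By scaling, assume $x=e$ and $\|A\|=1$. Let $N$ be a standard Gaussian vector and $k_\alpha=\alpha/(2\Gamma(1-\frac\alpha2))$. The subordination formula
$$\nu(dz)=k_\alpha\int_0^\infty\mathbb P(\sqrt{2t}\,N\in dz)\,t^{-1-\alpha/2}dt$$
gives
$$\mathcal J_Ah_p(e)=k_\alpha\int_0^\infty\mathbb Eh_p(e+\sqrt{2t}AN)\,t^{-1-\alpha/2}dt.$$
Differentiating in $|y|^2$ verifies that, for $y\ne0$,
$$h_p(y)=\frac1{2\Gamma(1-\frac p2)}\int_0^\infty\big(e^{-u}-e^{-u|y|^2}\big)u^{-1-p/2}du.$$
For fixed $y$ the integrand has constant sign, and $\mathbb E|h_p(e+\sqrt{2t}AN)|<\infty$. So we may take expectations under this integral.

Set
$$M_v=I+vAA^T,\qquad D(v)=\det M_v,\qquad S(v)=\langle e,M_v^{-1}e\rangle^{-1}.$$
A Gaussian integration gives
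$$\mathbb E\,e^{-u|e+\sqrt{2t}AN|^2}=D(v)^{-1/2}e^{-u/S(v)},\qquad v=4ut.$$
By Cramer's rule $D=D_\perp S$, where $D_\perp$ is the determinant of the compression of $M_v$ to $e^\perp$ (and $D_\perp=1$ if $d=1$). Since $I\le M_v\le(1+v)I$,
$$1\le S\le1+v,\qquad1\le D_\perp\le(1+v)^{d-1}. \tag{6}$$

Put $\beta=(\alpha-p)/2$. Changing variables from $t$ to $v$ leads to the integrand
$$\big(e^{-u}-D^{-1/2}e^{-u/S}\big)\,u^{\beta-1}v^{-1-\alpha/2}.$$
The $u$-integral of its absolute value is at most
$$\Gamma(\beta)\big[(1-D^{-1/2})+D^{-1/2}(S^\beta-1)\big]v^{-1-\alpha/2}.$$
By (6), the bracket is $O(v)$ at $0$ and $O(1+v^{\beta-1/2})$ at infinity. Since $p>-1$, the bound is integrable and Fubini's theorem applies. Integrating in $u$,
$$\mathcal J_Ah_p(e)=\frac{2^{\alpha-1}\Gamma(\beta)}{\Gamma(1-\frac p2)}\;k_\alpha\int_0^\infty\Big[1-\big(D_\perp S^{1-\alpha+p}\big)^{-1/2}\Big]v^{-1-\alpha/2}dv.$$

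By (6), $D_\perp S^{1-\alpha+p}\le(1+v)^m$. For $d=1$ this is an equality, since then $S=1+v$. Finally $m>-\alpha$, and integration by parts gives
$$k_\alpha\int_0^\infty\big[1-(1+v)^{-m/2}\big]v^{-1-\alpha/2}dv=k_\alpha\,\frac m\alpha\,B\Big(1-\frac\alpha2,\frac{m+\alpha}2\Big)=\frac{\Gamma(\frac{m+\alpha}2)}{\Gamma(\frac m2)}.$$
This proves the inequality.

For $A=I-(1-\delta)e\otimes e$ we have $D_\perp=(1+v)^{d-1}$ and $S=1+\delta^2v$. Taking $\delta=1$, or letting $\delta\downarrow0$ and using monotone convergence, proves the remaining assertions. ∎

**Lemma 6.** On $(0,\alpha)$, $q_*$ is strictly increasing and $q_*<q_{ZZ}$.

*Proof.* If $d=1$, then $q_*(p)=\mathcal J_1h_p(1)$. Here $h_p(1)=0$, and $h_p(y)$ is strictly increasing in $p$ for $|y|\ne1$. If $d\ge2$, then $m\ge1$. By strict log-convexity of $\Gamma$, the first Gamma quotient in $q_*$ is strictly increasing in $p$, and the second is positive and nondecreasing.

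For the comparison we may assume $m>0$, since otherwise $q_*\le0$. Let $G=\Gamma(\frac{d+\alpha}2)/\Gamma(\frac d2)$ and $y=\frac{2-\alpha}{\alpha-p}$. Using $m\le d$ and $\frac12<\Gamma\le1$ on $[1,2]$,
$$q_*(p)<2^\alpha G(1+y),\qquad q_{ZZ}(p)\ge2^{1+2\alpha}G(\alpha+y).$$
Since $\alpha\ge\frac12$ or $y\ge1$, we have $2(\alpha+y)\ge1+y$. ∎

## 6. Proof of Theorem 1

Steps 2 and 3 adapt standard Harris-type arguments [3, 4, 5]. We give them in full because no Feller property is available and because Theorem 3 needs the precise bound (10).

**Step 1: a Lyapunov function.** Fix a smooth $\chi:\mathbb R^d\to[0,1]$ that vanishes near $0$ and equals $1$ for $|x|\ge1$. Let $V=1+\chi(x)|x|^p$, which is comparable to $V_p$. We have $V\le2+ph_p$, with equality for $|x|\ge1$. For $|x|>1$, Lemma 5 therefore gives
$$\mathcal LV\le p\,\mathcal Lh_p\le p|x|^{p-2}\big(\langle x,b\rangle+q_*(p)\|\sigma\|^\alpha|x|^{2-\alpha}\big).$$
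Since $\mathcal LV$ is locally bounded, there are $c,K>0$ with
$$\mathcal LV\le-cV^{1+r/p}+K\quad\text{on }\mathbb R^d. \tag{7}$$
Stopping at $\tau_R$ and applying Fatou's lemma gives
$$P_tV+c\int_0^tP_u\big(V^{1+r/p}\big)du\le V+Kt. \tag{8}$$

**Step 2: a discrete drift inequality.** Let $a=r_-/p\in[0,1)$. We claim that there are a function $W\ge1$ comparable to $V$ and constants $c_1,K_1>0$ with
$$P_1W\le W-c_1W^{1-a}+K_1.$$
If $r\ge0$, take $W=V$ and apply (I1) to $e^{ct}V$ on $[0,1]$.

If $r<0$, set $\Psi_h(v)=(v^a+ah)^{1/a}$ for $h,v\ge0$. This function is increasing and concave in $v$, and $\partial_h\Psi=v^{1-a}\partial_v\Psi$ for $v>0$. By (7), for $t\le1$,
$$(\partial_t+\mathcal L)\Psi_{ct}(V)\le K\,\partial_v\Psi_{ct}(V)\le K(1+ac)^{1/a-1}=:K_1.$$
By (I1), $W=\Psi_c(V)$ satisfies $P_1W\le V+K_1$. Since $V+cV^{1-a}\le W\le CV$, the claim follows.

**Step 3: coupling.** Let $\Sigma(x,y)=W(x)+W(y)$, and choose $M$ with $c_1M^{1-a}\ge4K_1$. By Lemma 4, $P_1(x,\cdot)\ge\varepsilon\eta$ on $\{W\le M\}$. Define a coupling kernel $Q$ for $P_1$ as follows.

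* On the diagonal, the coordinates move together.
* Off the diagonal and on $\{\Sigma\le M\}$, with probability $\varepsilon$ both move to a common point with law $\eta$. Otherwise they move independently according to the residual laws.
* Elsewhere they move independently.

Put $Z=(2K_1/\varepsilon+\Sigma)\mathbf 1_{x\ne y}$. Off the diagonal,
$$QZ\le Z-c_1\Sigma^{1-a}+2K_1\mathbf 1_{\Sigma>M}\le Z-\tfrac{c_1}2\Sigma^{1-a}\le Z-c_2Z^{1-a}$$
for some $c_2\in(0,1)$. If $r\ge0$, then $a=0$, and iteration yields
$$\|P_n(x,\cdot)-P_n(y,\cdot)\|_V\le C(1-c_2)^n\big(V(x)+V(y)\big). \tag{9}$$

If $r<0$, let $G_n=\mathbf 1_{x\ne y}\Psi_{c_2n}(Z)$. Off the diagonal we have $(Z-c_2Z^{1-a})^a\le Z^a-ac_2$. Jensen's inequality then gives
$$QG_{n+1}\le\Psi_{c_2(n+1)}(QZ)\le G_n.$$
On the diagonal, $QG_{n+1}=G_n=0$. Hence $Q^nG_n\le Z$.

Since $G_n\ge(ac_2n)^{1/a}\mathbf 1_{x\ne y}$ and total variation distance is nonincreasing in time,
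$$d_{TV}\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le C\big(V(x)+V(y)\big)\,t^{-p/|r|},\qquad t>0. \tag{10}$$

**Step 4: the invariant measure.** Take $x=0$ in (9) or (10) and integrate against $P_1(0,dy)$. This gives
$$\sum_nd_{TV}\big(P_n(0,\cdot),P_{n+1}(0,\cdot)\big)<\infty,$$
using $p/|r|>1$ when $r<0$. So $P_n(0,\cdot)$ converges in total variation to a $P_1$-invariant probability measure $\mu$.

By (9) or (10) and dominated convergence, $\pi P_n\to\mu$ for every probability measure $\pi$. In particular $\mu P_t=(\mu P_t)P_n\to\mu$. Thus $\mu$ is invariant for the whole semigroup and is unique. Dividing (8) by $t$, truncating $V^{1+r/p}$, and letting $t\to\infty$ gives $\mu(V^{1+r/p})\le K/c$.

**Step 5: the rates.** For assertion 1, integrate (9) against $\mu(dy)$, and use $P_uV\le(1+K)V$ for $u\le1$.

For assertion 3, integrate (10) against $\mu(dy)$, using $d_{TV}\le1$ and
$$\min\{1,V(y)t^{-1/a}\}\le V(y)^{1-a}\,t^{1-1/a}.$$

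For assertion 2, let $\beta=r/p$ and $\Phi(t,v)=(v^{-\beta}+\beta c(1-t))^{-1/\beta}$ for $t\in[0,1]$. This function is concave in $v$, with $0\le\partial_v\Phi\le1$ and $\partial_t\Phi=cv^{1+\beta}\partial_v\Phi$. By (7), $(\partial_t+\mathcal L)\Phi(t,V)\le K$. So (I1) gives
$$\sup_xP_1V(x)\le(\beta c)^{-1/\beta}+K.$$
Now apply assertion 1 from time $1$ onward.

**Step 6: existence.** After absorbing the factor $1+|b_0|+\|\sigma_0\|^\alpha$ into $w$, we may assume that $b_0,\sigma_0$ are bounded and continuous.

We use Kühn's selection theorem [9]. It states that the martingale problem for a locally bounded Lévy-type symbol $\mathfrak q(x,\xi)$, continuous in $x$, has a conservative strong Markov solution whenever
$$\lim_{R\to\infty}\ \sup_{|x|\le R,\ |\xi|\le1/R}|\mathfrak q(x,\xi)|=0.$$
It applies to $-i\langle b_0(x),\xi\rangle+|\sigma_0(x)^T\xi|^\alpha$. Call the resulting process $Y$.

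The additive functional $A_t=\int_0^tdu/w(Y_u)$ is finite, continuous and strictly increasing. The time change $X_t=Y_{A^{-1}(t)}$, $t<A_\infty$, is strong Markov and solves the martingale problem for $\mathcal L$ up to each $\tau_R$.

If $A_\infty<\infty$, then $Y$ is unbounded, so $\tau_R<A_\infty$ for every $R$. On the other hand, (7) and the supermartingale maximal inequality give $\mathbb P_x(\tau_R\le t)\le(V(x)+Kt)R^{-p}$ for $R\ge1$. Hence $A_\infty=\infty$ almost surely. ∎

## 7. Proof of Theorem 2

**(a)** If $p=0$, replace it by a small negative number for which $q<q_*(p)$ still holds. We may thus assume $p\neq0$. When $p<0$ we must exclude all stationary solutions.

By Lemma 5, choose $\delta\in(0,1]$ so that $A=I-(1-\delta)e\otimes e$ has norm $1$ and
$$j:=\mathcal J_Ah_p(e)>q.$$
By rotation invariance, $j$ does not depend on the unit vector $e$. Fix $\kappa\in(q,j)$ and a smooth positive function $\ell$ with $\ell(x)=|x|$ for $|x|\ge1$. Set
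$$b(x)=-\kappa\,\ell(x)^rx,\qquad\sigma(x)=\ell(x)^{1+r/\alpha}\Big(I-(1-\delta)\chi(x)\frac{x\otimes x}{|x|^2}\Big).$$
These coefficients are smooth and satisfy (A) and (D$_{q,r}$), with $c_0=\kappa-q$. For $|x|>1$,
$$\mathcal Lh_p(x)=(j-\kappa)|x|^{p+r}>0.$$

Let $\phi$ be smooth and convex, zero on $(-\infty,0]$, affine on $[1,\infty)$, and with $\phi'>0$ on $(0,\infty)$. Then $F=\phi(h_p)$ is smooth, vanishes on the closed unit ball, and is positive outside it.

For $|x|>1$, convexity gives $\mathcal LF\ge\phi'(h_p)\mathcal Lh_p>0$. For $|x|\le1$, we have $\mathcal LF(x)=\int F(x+\sigma(x)z)\,\nu(dz)>0$. Thus $\mathcal LF>0$ everywhere.

Let $\mu$ be the marginal of a stationary solution. If $p<0$, then $F$ is bounded, and (I2) gives a contradiction.

If $p>0$, suppose $\int|x|^{p+r}d\mu<\infty$, which is automatic when $p=r_-$. Put $F_R(x)=F(x)(1-\chi(x/R))$. By (5), $|\mathcal LF_R|\le C(1+|x|)^{p+r}$ uniformly in $R\ge1$. Also $\mathcal LF_R\to\mathcal LF$ pointwise. By (I2) and dominated convergence, $\mu(\mathcal LF)=0$, again a contradiction.

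**(b)** The number $k=p\theta/(1+\theta)$ exceeds $p+r$. Choose $p'\in(p,\alpha)$ with $p'+r<k$. Take the example from (a) for the exponent $p'$ and the constant $q=q_*(p)<q_*(p')$. Theorem 1 applies to it, and $\int|x|^{p'+r}d\mu=\infty$.

We compare tails as in [4]. If $d_{TV}(P_t(0,\cdot),\mu)=O(t^{-\theta})$, then (8) gives
$$\mu(|x|>R)\le Ct^{-\theta}+(1+Kt)R^{-p}.$$
Taking $t=R^{p/(1+\theta)}$ yields $\mu(|x|>R)=O(R^{-k})$. The moment of order $p'+r$ is then finite, a contradiction. ∎

## 8. Proof of Theorem 3

Since $s<\alpha+r$, condition (D$_{q,r}$) holds for every $q$. Theorem 1 therefore applies with every $p\in(r_-,\alpha)$, and $\mu$ has all moments of order less than $\alpha+r$. In particular $\|\sigma\|^\alpha\in L^1(\mu)$ and $0<\Lambda<\infty$.

### The tail (2)

Let $0\le\psi\in C_c^\infty(0,\infty)$, $f(u)=\int_0^u\psi$, and $F_R(x)=f(|x|/R)$. As $R\to\infty$,
$$\langle b,\nabla F_R\rangle(x)=-(\kappa+o(1))\,R^r\,(|x|/R)^{1+r}\,\psi(|x|/R),$$
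with the $o(1)$ uniform in $x$.

For fixed $x$ and large $R$, the scaling of $\nu$ gives
$$R^\alpha\mathcal J_{\sigma(x)}F_R(x)=\int f\big(|x/R+\sigma(x)z|\big)\,\nu(dz).$$
This converges to
$$\int f(|\sigma(x)z|)\,\nu(dz)=\nu\{z:|\sigma(x)z|>1\}\int_0^\infty\psi(u)u^{-\alpha}du.$$
By (4), the convergence is dominated by $C\|\sigma(x)\|^\alpha\in L^1(\mu)$.

By (I2), $\mu(\mathcal LF_R)=0$. Writing $g(u)=u^{1+r}\psi(u)$, we obtain
$$R^{\alpha+r}\int g(|x|/R)\,\mu(dx)\longrightarrow\frac\Lambda\kappa\int_0^\infty g(u)u^{-1-\alpha-r}du$$
for every nonnegative $g\in C_c^\infty(0,\infty)$. Approximating $\mathbf 1_{(1,2]}$ from above and below gives
$$\mu(R<|x|\le2R)\sim\frac{\Lambda(1-2^{-\alpha-r})}{\kappa(\alpha+r)}R^{-\alpha-r}.$$
Summing over the radii $2^nR$, $n\ge0$, proves (2).

### The distance (3)

Let $\rho=-r>0$, $\theta=\alpha/\rho-1$, and $T(x)=|x|^\rho/(\kappa\rho)$. Then $\langle b,\nabla T\rangle\to-1$ at infinity, so $T(x)$ is asymptotically the time the drift needs to return from $x$. By (2),
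$$H(t):=\mu(T>t)\sim\frac{\Lambda}{\kappa(\alpha-\rho)}(\kappa\rho t)^{-\theta}.$$
We must show that $d_{TV}(P_t(x,\cdot),\mu)\sim H(t)$.

**Step 1: the radial motion at large scales.** We claim that for every $\zeta>0$, as $t\to\infty$,
$$\sup_{T(y)\le t}\mathbb P_y\big(T(X_t)\ge\zeta t\big)\to0,\qquad\inf_{T(y)\ge(1+\zeta)t}\mathbb P_y\big(T(X_t)>\zeta t/2\big)\to1. \tag{11}$$

Take a smooth $g:\mathbb R\to[0,1]$ with $g=0$ on $(-\infty,\zeta/2]$ and $g=1$ on $[\zeta,\infty)$. For $0\le u\le t$ let
$$G(u,y)=g\Big(\frac{T(y)-t+u}t\Big).$$
This function vanishes for $T(y)\le\zeta t/2$ and equals $1$ for $T(y)\ge(1+\zeta)t$. With $R=t^{1/\rho}$ we have $|\nabla_y^2G|\le CR^{-2}$.

Uniformly in $(u,y)$, the drift part satisfies
$$\big|(\partial_u+\langle b,\nabla\rangle)G\big|=t^{-1}|g'|\,\big|1+\langle b,\nabla T\rangle\big|=o(1/t).$$
By (4) and $s<\alpha-\rho$, the jump part satisfies
$$|\mathcal J_{\sigma(y)}G|\le C(1+|y|)^s(R\vee|y|)^{-\alpha}\le CR^{s-\alpha}=o(1/t).$$
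Applying (I1) to $G$ and to $1-G$ gives
$$\sup_y\big|\mathbb E_y\,g(T(X_t)/t)-g(T(y)/t-1)\big|\to0,$$
which implies (11).

**Step 2: starting points that return in time are negligible.** Fix $x$ and $\varepsilon\in(0,1)$. Put $\Delta_t(y)=d_{TV}(P_t(x,\cdot),P_t(y,\cdot))$. We claim that
$$\int_{T\le(1-\varepsilon)t}\Delta_t\,d\mu=o(t^{-\theta}). \tag{12}$$

Choose $p\in(\max\{\rho,\alpha-\rho\},\alpha)$, and set $k=p/\rho>\theta$. By (10),
$$d_{TV}\big(P_t(z,\cdot),P_t(z',\cdot)\big)\le C\big(1+T(z)^k+T(z')^k\big)t^{-k}. \tag{13}$$
Apply the first part of (11) at time $(1-\varepsilon)t$ to the processes started at $x$ and at $y$. Then apply (13) over the remaining time $\varepsilon t$. This gives
$$\limsup_{t\to\infty}\ \sup_{T(y)\le(1-\varepsilon)t}\Delta_t(y)\le2C(\zeta/\varepsilon)^k.$$
Since $\zeta$ is arbitrary, the left side is zero. So for each $\delta>0$, the region $\{\delta t<T\le(1-\varepsilon)t\}$ contributes at most $o(1)H(\delta t)=o(t^{-\theta})$ to (12).

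On the remaining region, (13) and $H(u)\le Cu^{-\theta}$ give
$$\int_{T\le\delta t}\Delta_t\,d\mu\le C_xt^{-k}+Ct^{-k}\int_0^{\delta t}u^{k-1}H(u)\,du\le C_xt^{-k}+C\delta^{k-\theta}t^{-\theta}.$$
Multiplying by $t^\theta$, letting $t\to\infty$ and then $\delta\downarrow0$ proves (12).

**Step 3: conclusion.** By invariance,
$$\mu-P_t(x,\cdot)=\int\big[P_t(y,\cdot)-P_t(x,\cdot)\big]\,\mu(dy). \tag{14}$$
Together with (12), this gives
$$d_{TV}(P_t(x,\cdot),\mu)\le H((1-\varepsilon)t)+o(t^{-\theta}).$$

For the lower bound, evaluate (14) on $E_t=\{T>\varepsilon t/2\}$. By (11), $P_t(x,E_t)\to0$, and $P_t(y,E_t)\to1$ uniformly over $T(y)\ge(1+\varepsilon)t$. Using (12) again,
$$\begin{aligned}\mu(E_t)-P_t(x,E_t)&\ge(1-o(1))H((1+\varepsilon)t)-P_t(x,E_t)\,H((1-\varepsilon)t)-o(t^{-\theta})\\&=H((1+\varepsilon)t)-o(t^{-\theta}).\end{aligned}$$
Divide both bounds by $H(t)$, let $t\to\infty$, and then let $\varepsilon\downarrow0$. This proves (3). ∎

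## 9. An example without the Feller property

We use the drift of Tanaka, Tsuchiya and Watanabe [18]. Let $d=1$, $\alpha<1$, $\sigma=1$ and $0<\gamma<1-\alpha$. Let $b$ be continuous, with $b(x)=\operatorname{sgn}(x)|x|^\gamma$ for $|x|\le1$ and $b(x)=-x$ for $|x|\ge2$. By Theorem 1, Markov solutions exist and each is exponentially ergodic. We show that none is Feller.

Let $k=1/(1-\gamma)<1/\alpha$, and choose $a>0$ with $a^\gamma\ge2ka$. By Khintchine's small-time theorem, $|L_u|/u^k\to0$ almost surely as $u\downarrow0$. Hence we can choose $t>0$ with $t+at^k<\frac12$ such that the event
$$\{|L_u|\le au^k\text{ for all }u\le t\}$$
has probability at least $\frac34$.

On this event, a solution started at $x\in(0,\frac12)$ satisfies $au^k<X_u<1$ for all $u\le t$. Indeed, at a first time $u\le t$ of violation, the equation would give
$$au^k<x+\frac{a^\gamma u^k}k-au^k\le X_u\le x+u+au^k<1,$$
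a contradiction. So $P_t(x,(at^k,\infty))\ge\frac34$. In the same way, $P_t(-x,(-\infty,-at^k))\ge\frac34$. Letting $x\downarrow0$ shows that $P_t$ does not preserve $C_b$. Thus no argument based on the strong Feller property can give Theorem 1.

## References

1. M. Brešar, A. Mijatović, *Subexponential lower bounds for f-ergodic Markov processes*, arXiv:2403.14826.
2. M. Brešar, A. Mijatović, G. Roberts, *Ergodic central limit theorem for subgeometric Markov chains*, arXiv:2512.18255.
3. R. Douc, G. Fort, A. Guillin, *Subgeometric rates of convergence of f-ergodic strong Markov processes*, Stochastic Process. Appl. 119 (2009).
4. M. Hairer, *Convergence of Markov processes*, lecture notes.
5. M. Hairer, J. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011).
6. N. Ikeda, S. Watanabe, *On some relations between the harmonic measure and the Lévy measure for a certain class of Markov processes*, J. Math. Kyoto Univ. 2 (1962).
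7. J. Jacod, A. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
8. V. Knopova, Y. Mokanu, *On ergodic properties of some Lévy-type processes*, arXiv:2208.12056.
9. F. Kühn, *Existence of (Markovian) solutions to martingale problems associated with Lévy-type operators*, arXiv:1803.05646.
10. L. Lafleche, *Fractional Fokker–Planck equation with general confinement force*, arXiv:1803.02672.
11. M. Liang, M. Majka, J. Wang, *Exponential ergodicity for SDEs and McKean–Vlasov processes with Lévy noise*, Ann. Inst. H. Poincaré Probab. Statist. 57 (2021).
12. M. Liang, J. Wang, *Gradient estimates and ergodicity for SDEs driven by multiplicative Lévy noises via coupling*, Stochastic Process. Appl. 130 (2020).
13. E. Löcherbach, *Convergence to equilibrium for time inhomogeneous jump diffusions with state dependent jump intensity*, arXiv:1712.03507.
14. D. Luo, J. Wang, *Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises*, Stochastic Process. Appl. 129 (2019).
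15. A. Porretta, *Decay rates of convergence for Fokker–Planck equations with confining drift*, arXiv:2210.11090.
16. G. Samorodnitsky, M. Grigoriu, *Tails of solutions of certain nonlinear stochastic differential equations driven by heavy tailed Lévy motions*, Stochastic Process. Appl. 105 (2003).
17. N. Sandrić, *Ergodicity of Lévy-type processes*, arXiv:1603.07580.
18. H. Tanaka, M. Tsuchiya, S. Watanabe, *Perturbation of drift-type for Lévy processes*, J. Math. Kyoto Univ. 14 (1974).
19. Xiaolong Zhang, Xicheng Zhang, *Ergodicity of supercritical SDEs driven by α-stable processes and heavy-tailed sampling*, arXiv:2201.10158.
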